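# The critical number of frequencies in angular synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study angular synchronization of $n$ phases from $L$ frequencies, at a fixed signal strength $\lambda<1$ below the spectral threshold. Hardness of recovery was known for $L=n^{o(1)}$, assuming the low-degree conjecture. We prove unconditionally that polynomials of degree $cn/L$ fail, and that for large $L\le n$ polynomials of degree $C(n/L)\log^2L$ succeed. Under the low-degree conjecture, recovery needs time $\exp(\tilde\Omega(n/L))$. We give a matching algorithm with running time $\mathrm{poly}(n)\,L^{O(n/L)}$, which is polynomial when $L=\Omega(n)$. The critical number of frequencies is therefore $n$, up to logarithmic factors. We also show that the low-degree threshold for testing a shared signal against independent signals is $L\asymp\sqrt n$.

## 1. Introduction

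### 1.1 The model

Let $x_i=e^{\mathrm i\theta_i}$ for $i\in[n]$, with independent uniform phases, and put $s=\lambda/\sqrt n$. We observe Hermitian matrices $Y_1,\dots,Y_L$ with entries
$$Y_{ij\ell}=s\,(x_i\bar x_j)^\ell+W_{ij\ell}.$$
The $W_\ell$ are independent GUE matrices, with standard complex Gaussians off the diagonal and standard real Gaussians on it. We use three laws.

- $\mathbb P=\mathbb P_\lambda$ is the law above.
- $\mathbb Q$ is pure noise.
- For $S\subseteq[L]$, $\mathbb Q_S$ is the law in which each frequency in $S$ uses its own independent copy of $x$, while the other frequencies still share $x$.

The *overlap* of a Hermitian estimator $\mathcal X$ is $\langle\mathcal X,xx^*\rangle/(n\|\mathcal X\|_F)$. *Weak recovery* means that the expected overlap is bounded below by a positive constant. Define
$$\mathrm{Corr}_D=\sup_f\frac{|\mathbb E_{\mathbb P}[f(Y)\,\bar x_1x_2]|}{\sqrt{\mathbb E_{\mathbb P}|f|^2}},\qquad
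\mathrm{Adv}_D(\mathbb P\|\mathbb Q')=\sup_f\frac{|\mathbb E_{\mathbb P}f|}{\sqrt{\mathbb E_{\mathbb Q'}|f|^2}}.$$
The suprema are over complex polynomials of degree at most $D$ in the $N=n^2L$ real coordinates of $Y$. The degree-$D$ minimum mean squared error for $x_1\bar x_2$ is $1-\mathrm{Corr}_D^2$.

We use the low-degree conjecture in the form stated by Li [L1].

> **(LD)** For a natural testing problem with $\mathrm{Adv}_D=1+o(1)$, no algorithm with running time $N^{D/(\log N)^{C_0}}$ has sum of error probabilities at most $1-\Omega(1)$. Here $C_0$ is a constant.

### 1.2 Previous results

The top eigenvector of $Y_1$ achieves weak recovery when $\lambda>1$. For the cyclic-group version of the model, Perry, Wein, Bandeira and Moitra [PWBM] showed that the statistical detection threshold has order $\sqrt{\log L/L}$. For $\lambda<1$, the best computational results I know of are these.

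- Kireeva, Bandeira and Kunisky [KBK] proved $\mathrm{Adv}_D(\mathbb P\|\mathbb Q)=O(1)$ for constant $L$ and $D=o(n^{1/3})$.
- Li [L1] proved, assuming (LD), that weak recovery needs time $\exp(n^{\Omega(1)})$ when $L=n^{o(1)}$. The sequel [L2] covers the same range of $L$.

Li [L1] left two problems open. The first is to find the critical number of frequencies at which efficient algorithms beat the spectral threshold; see also [BKMR] and the experiments in [GZ]. The second is to prove a lower bound for testing $\mathbb P$ against $\mathbb Q_{[L]}$.

Unconditional low-degree estimation bounds are known for a single real spiked matrix with a fixed prior [SoW], recently up to degree $o(n)$ [FJSW]. They are also known for block models with many communities [CMSW]. These are different models from ours.

### 1.3 New results

**Theorem 1 (unconditional lower bounds).** Let $n\ge2$, $L,D\ge1$ and $\lambda>0$. Suppose that
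$$\rho:=\lambda\Big(1+4\sqrt{L(D+1)/n}\Big)<1,\qquad\text{and put}\qquad \Delta=\frac{1536\,\lambda^2L}{n(1-\rho^2)^5}.$$
Then:

- **(a)** $(n-1)\,\mathrm{Corr}_D^2\le\dfrac{\lambda^2}{1-\lambda^2}+\Delta$.
- **(b)** $\mathrm{Adv}_D(\mathbb P\|\mathbb Q_S)^2\le\exp(\lambda^2|S|\Delta)$ for every $S\subseteq[L]$.
- **(c)** $\mathrm{Adv}_D(\mathbb P\|\mathbb Q)^2\le(1-\lambda^2)^{-L}\exp(\lambda^2L\Delta)$.

We mostly use the theorem under the condition
$$\lambda\le1-\delta,\qquad D+1\le\frac{\delta^2n}{64\lambda^2L},\tag{1}$$
where $\delta>0$ is fixed. Then $\rho\le1-\delta/2$ and $\Delta=O_\delta(\lambda^2L/n)=O_\delta(1)$.

For constant $L$, part (c) raises the degree in [KBK] from $o(n^{1/3})$ to $\Omega(n)$. This is low-degree evidence against the subexponential detection algorithms asked about in [BKMR].

**Corollary 2.** Under (1), every estimator $\mathcal X$ whose entries have degree at most $D$ satisfies
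$$\frac{|\mathbb E\langle\mathcal X,xx^*\rangle|}{n\sqrt{\mathbb E\|\mathcal X\|_F^2}}=O_\delta(n^{-1/2}).$$
If also $\lambda$ is fixed and $D\to\infty$, then $n\,\mathrm{Corr}_D^2\to\lambda^2/(1-\lambda^2)$, and polynomials in $Y_1$ alone attain this limit.

In this range, then, the other $L-1$ frequencies do not even improve the leading constant.

**Theorem 3 (all algorithms, conditional).** Fix $0<\lambda<\lambda'<1$. Assume (LD) for $\mathbb P$ against $\mathbb Q_{\{1\}}$ at signal strength $\lambda'$. There is a constant $C$ such that, for $L\le n/\log^Cn$, no algorithm with running time
$$\exp\Big(\frac{n}{L\log^Cn}\Big)$$
achieves weak recovery under $\mathbb P_\lambda$. No such algorithm even achieves overlap $\omega(n^{-1/2})$ with probability $\Omega(1)$.

**Theorem 4 (matching upper bounds).** For every $\varepsilon\in(0,1)$ there is $C=C(\varepsilon)$ such that the following hold for $0<\lambda\le1$ and $L\ge2$.

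- **(a)** Suppose $\lambda^2L\ge C\log^2L$ and $L\le n^{O(1)}$. There is an algorithm using
$$\mathrm{poly}(n)\cdot L^{Cn\log(2/\lambda)/(\lambda^2L)}$$
arithmetic operations whose output has overlap at least $1-\varepsilon$ with probability $1-o(1)$.
- **(b)** Suppose $C\log L\le\lambda^2L\le n$. Then $\mathrm{Corr}_D\ge1-\varepsilon$ for $D\ge Cn\log^2L/(\lambda^2L)$.

Frequencies can always be discarded. So for any fixed $\lambda,\alpha>0$, part (a) gives polynomial-time recovery whenever $L\ge\alpha n$.

For fixed $\lambda<1$, the running time of weak recovery is as follows. The lower bounds in both columns assume (LD).

| Frequencies | [L1] | This paper |
|---|---|---|
| $L=n^{o(1)}$ | at least $\exp(n^{\Omega(1)})$ | at least $\exp(n^{1-o(1)})$ |
| $L=n^\gamma$, $0<\gamma<1$ | open | $\exp(n^{1-\gamma+o(1)})$, upper and lower bounds |
| $L\le n/\mathrm{polylog}\,n$ | open | superpolynomial |
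| $L=\Omega(n)$ | open | polynomial |

This answers Li's first problem up to logarithmic factors. The next theorem answers the second.

**Theorem 5 (shared against independent signals).** Fix $\lambda\in(0,1)$. Under (1), $\mathrm{Adv}_D(\mathbb P\|\mathbb Q_{[L]})$ is $1+o(1)$ if $L=o(\sqrt n)$, and is $O(1)$ if $L=O(\sqrt n)$. If $L=\omega(\sqrt n)$, thresholding a cubic polynomial distinguishes the two laws with error $o(1)$.

**Scope.** Of these results, only Theorem 3 is conditional. The conjecture (LD) is a heuristic, and general versions of it have counterexamples [BHJK]. We apply it to a different testing problem than Li does, and our null is not a product measure. The remark in Section 3 shows that Li's own assumption from [L2] suffices for $L=o(\sqrt n)$. We do not decide whether polynomial time is possible for $n/\mathrm{polylog}\,n\ll L\ll n$.

**Method.** We start from the cumulant bound of Schramm and Wein [SW]. In our model the cumulants are indexed by directed graphs carrying positive integer flows. The main step, Lemma 7, bounds each cumulant by a product of factorials of out-degrees. These factorials cancel exactly against the number of such graphs, which is what lets us reach degree $n/L$.

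## 2. Proof of Theorem 1

### 2.1 A duality bound

The following is the bound of [SW], in a form that includes its testing version from [RSWY].

**Lemma 6.** Let $X,X'$ be bounded random vectors in $\mathbb R^N$, and let $\xi$ be a bounded complex random variable. Let $W$ be a standard Gaussian vector independent of them. Put
$$R(t)=\frac{\mathbb E[\xi e^{\langle t,X'\rangle}]}{\mathbb E[e^{\langle t,X\rangle}]}.$$
For every polynomial $f$ of degree at most $D$,
$$|\mathbb E[\xi f(X'+W)]|^2\le\mathbb E|f(X+W)|^2\;\sum_{d=0}^D\frac{\|\nabla^dR(0)\|^2}{d!},$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm.

*Proof.* Write $R=R_1/R_0=\sum_\alpha c_\alpha t^\alpha$, where $R_1$ and $R_0$ are the numerator and denominator above. For polynomials $f,g$, Taylor's formula gives
$$\mathbb E[\xi f(X'+y)]=(R_1(\partial)f)(y),\qquad \mathbb E[g(X+y)]=(R_0(\partial)g)(y).$$
Take $g=R(\partial)f$ and $y=W$. Gaussian integration by parts gives
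$$\mathbb E[\xi f(X'+W)]=\sum_{|\alpha|\le D}c_\alpha\,\mathbb E[\partial^\alpha f(X+W)]=\mathbb E\Big[f(X+W)\sum_{|\alpha|\le D}c_\alpha\mathrm{He}_\alpha(W)\Big].$$
The Hermite polynomials are orthogonal with squared norms $\alpha!$. Also $\sum_{|\alpha|=d}\alpha!\,|c_\alpha|^2=\|\nabla^dR(0)\|^2/d!$. Apply Cauchy–Schwarz. ∎

Our noise is standard Gaussian in the real space of $L$-tuples of Hermitian matrices, with inner product $\sum_\ell\operatorname{tr}(A_\ell B_\ell)$. Hilbert–Schmidt norms can be computed in any orthonormal basis of the complexified space. We use the matrix units, which pair with the signal to give its entries.

In parts (a) and (b), the deterministic diagonal entries contribute the same factor to $R_1$ and $R_0$. So only off-diagonal entries matter there.

### 2.2 Diagrams

An *arc* is a triple $e=(i,j,\ell)$ with $i\ne j$. It has tail $i$, head $j$ and label $\ell\in[L]$. Put $\chi_e=(x_i\bar x_j)^\ell$.

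A *diagram* is a sequence $H=(e_1,\dots,e_m)$ of arcs, with repetitions allowed. We regard it as a directed multigraph with arc set $[m]$, on the vertices that it touches. Connectivity ignores directions unless we say "strongly". Write $d_v^+$ and $d_v^-$ for the out-degree and in-degree of $v$. The *excess* of $H$ is $k=m-|V(H)|$.

A set $A\subseteq[m]$ is *balanced* if at each vertex the labels of its outgoing arcs and of its incoming arcs have the same sum. It is *$S$-balanced* if its arcs with labels outside $S$ are balanced and, for each $\ell\in S$, its arcs with label $\ell$ are balanced. Every $S$-balanced set is balanced.

Let $z(A)$ and $z_S(A)$ be the indicators of these two properties. Then $\mathbb E\prod_{a\in A}\chi_{e_a}=z(A)$, and $z_S(A)$ is the corresponding moment under $\mathbb Q_S$. Note that $z=z_\emptyset$.

We use two elementary facts.

**(D1)** *A nonempty connected balanced set is strongly connected.* Let $U$ be the set of vertices reachable from a given vertex. No arc leaves $U$. Labels are positive, so summing the balance equations over $U$ shows that no arc enters $U$. Hence $U$ contains every vertex.

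It follows that a connected balanced diagram has all $d_v^\pm\ge1$, and so $k\ge0$. If $k=0$, the diagram is a directed cycle with a constant label, and its only balanced subsets are $\emptyset$ and $[m]$. For a given label there are at most $n^m(m-1)!$ such diagrams with $m$ arcs.

**(D2)** *A circulation on a connected graph of excess $k$ is determined by its values on the $k+1$ arcs outside a spanning tree.* In particular, a connected diagram has at most $2^{k+1}$ balanced subsets.

Work in the algebra $\mathbb C[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$. Write $t^A=\prod_{a\in A}t_a$, and let $[t^A]$ extract a coefficient. Define
$$Z_S=\sum_Az_S(A)t^A,\qquad u_S(B)=[t^B]\,Z_S^{-1},$$
$$\kappa(H)=\sum_{A\ni1}z(A)\,u_\emptyset([m]\setminus A),\qquad
r_S(H)=[t^{[m]}]\frac{Z_\emptyset}{Z_S}=\sum_Az(A)\,u_S([m]\setminus A).\tag{2}$$

In this algebra $e^{t_a\chi}=1+t_a\chi$, so (2) gives the entries of the derivative tensors in Lemma 6.

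- For part (a), take $X'=X$ to be the signal under $\mathbb P$, and $\xi=\chi_{e_1}$ with $e_1=(2,1,1)$. The entry indexed by $(e_2,\dots,e_m)$ is $s^{m-1}\kappa(H)$.
- For part (b), take $\xi=1$, and let $X'$ and $X$ be the signals under $\mathbb P$ and $\mathbb Q_S$. The entry indexed by $H$ is $s^mr_S(H)$.

Each $Z_S$ factors over the components of $H$. Hence $r_S$ is multiplicative over components. Also $\kappa(H)=0$ for disconnected $H$, because a component not containing $e_1$ cancels from the ratio $R_1/R_0$.

Finally, expand $Z_S^{-1}=\sum_{p\ge0}(1-Z_S)^p$. This shows that $u_S(B)=0$ unless $B$ is balanced. So $\kappa(H)=r_S(H)=0$ unless $H$ is balanced.

### 2.3 The cumulant estimate

**Lemma 7.** If $H$ is connected and balanced with excess $k$, then
$$\kappa(H)^2,\ r_S(H)^2\ \le\ w(H):=4\cdot16^k\prod_vd_v^+!\,d_v^-!.$$

The proof uses heaps of pieces [CF, V]. The encoding by stacks is modelled on Wilson's cycle popping [W].

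*Proof.* Call a nonempty connected $S$-balanced subset of $[m]$ a *piece*. A set is $S$-balanced exactly when all its components are pieces. A *heap* is a word whose letters are pieces, taken up to swaps of adjacent vertex-disjoint letters.

The Cartier–Foata identity states that
$$\Big(\sum_{\mathcal T}(-1)^{|\mathcal T|}\prod_{P\in\mathcal T}P\Big)\Big(\sum_{\text{heaps }h}h\Big)=1,$$
where $\mathcal T$ ranges over families of pairwise vertex-disjoint pieces. To see this, fix a nonempty heap. Its coefficient is the sum of $(-1)^{|\mathcal T|}$ over all subsets $\mathcal T$ of the nonempty set of letters that can be moved to the front. That sum is zero.

Substitute $P\mapsto-t^P$. The first factor becomes $Z_S$. Therefore $|u_S(B)|$ is at most the number of heaps whose letters partition $B$.

Take such a heap and a vertex $v$. Go through the letters that visit $v$ in order, and record for each one its set of arcs leaving $v$. These sets are nonempty by (D1). They form an ordered set partition of the arcs of $B$ leaving $v$, which we call the *stack* at $v$. It does not depend on the word chosen to represent the heap.

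*The stacks determine the heap.* Suppose two words $P_1P_2\cdots$ and $P'_1P'_2\cdots$ have the same stacks. Let $P'_a$ be the first letter of the second word that shares a vertex with $P_1$, and put $U=V(P_1)\cap V(P'_a)$.

For $v\in U$, the first block of the stack at $v$ is the set of arcs of $P_1$ leaving $v$. It is also the set of arcs of $P'_a$ leaving $v$, because no earlier letter of the second word visits $v$. The heads of these arcs therefore lie in $U$. Both pieces are strongly connected, so $U=V(P_1)=V(P'_a)$ and $P_1=P'_a$.

By the choice of $a$, this letter commutes with $P'_1,\dots,P'_{a-1}$. Move it to the front, delete it from both words, and use induction. This proves the claim.

A set of size $d\ge1$ has at most $2^{d-1}d!$ ordered set partitions. Since $\sum_v(d_v^+-1)=k$, we get
$$|u_S(B)|\le2^k\prod_vd_v^+!\qquad\text{for all }B\subseteq[m].$$
By (D2), each sum in (2) has at most $2^{k+1}$ nonzero terms. So $|\kappa(H)|$ and $|r_S(H)|$ are at most $2\cdot4^k\prod_vd_v^+!$. Reversing all arcs gives the same bound with in-degrees. Multiply the two bounds. ∎

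### 2.4 Counting diagrams

Let $\mathcal H_m(\ell)$ be the set of connected balanced diagrams with $m$ arcs, excess at least $1$, and first label $\ell$.

**Lemma 8.** Under the hypothesis of Theorem 1, for each $\ell$,
$$\sum_{m=2}^{D+1}\frac{s^{2m}}{(m-1)!}\sum_{H\in\mathcal H_m(\ell)}w(H)\le\lambda^2\Delta.$$

*Proof.* Fix $m$ and the excess $k$. We specify $H$ in four steps.

1. There are $\binom n{m-k}$ choices of vertex set.
2. The out-degrees form a composition of $m$ into $m-k$ positive parts, and so do the in-degrees. This gives $\binom{m-1}k^2$ choices.
3. There are $m!/\prod_vd_v^+!$ sequences of tails and $m!/\prod_vd_v^-!$ sequences of heads.
4. By (D1), the arc $e_1$ lies on a cycle, so some spanning tree avoids it. Its label is prescribed. By (D2), there are at most $L^k$ balanced labellings.

The denominators in step 3 cancel the factorials in $w(H)$. Also $\binom n{m-k}m!\le n^{m-k}m^k$. With $\beta=4\sqrt{Lm/n}$ we obtain
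$$\sum_{H\in\mathcal H_m(\ell)}w(H)\le4\,m!\,n^m\sum_{k\ge1}\binom{m-1}k^2\beta^{2k}\le4\,m!\,n^m\big((1+\beta)^{m-1}-1\big)^2.$$

Now use $(1+\beta)^{m-1}-1\le(m-1)\beta(1+\beta)^{m-2}$, and $\lambda(1+\beta)\le\rho$ for $m\le D+1$. The sum in the lemma is at most
$$\frac{64\lambda^4L}n\sum_{m\ge2}m^2(m-1)^2\rho^{2(m-2)}\le\frac{64\lambda^4L}n\sum_{m\ge2}24\binom{m+2}4\rho^{2(m-2)}=\lambda^2\Delta.\qquad∎$$

### 2.5 Completing the proof

**(a)** By symmetry, Lemma 6 gives the same bound for each of the $n(n-1)$ root arcs $e_1=(i,j,1)$. Summing over them,
$$n(n-1)\,\mathrm{Corr}_D^2\le s^{-2}\sum_{m=2}^{D+1}\frac{s^{2m}}{(m-1)!}\sum_{H}\kappa(H)^2,$$
where $H$ has $m$ arcs and first label $1$.

Directed cycles have $\kappa=1$. They contribute at most $\sum_{m\ge2}\lambda^{2m}$ to the double sum. By Lemmas 7 and 8, all other diagrams contribute at most $\lambda^2\Delta$. Since $s^{-2}=n/\lambda^2$, part (a) follows.

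**(b)** A diagram with an ordered list of components of sizes $m_1,\dots,m_p$ is specified by $p$ connected diagrams and one of $m!/\prod_am_a!$ interleavings. There are $p!$ orderings of the components. So Lemma 6 and multiplicativity give
$$\mathrm{Adv}_D(\mathbb P\|\mathbb Q_S)^2\le\exp\Big(\sum_{m=1}^D\frac{s^{2m}}{m!}\sum_{\substack{H\text{ connected}\\ \text{with }m\text{ arcs}}}r_S(H)^2\Big).\tag{3}$$

Suppose $H$ has no label in $S$, or is a directed cycle with a constant label. Then $Z_\emptyset=Z_S$, so $r_S(H)=0$. Every contributing $H$ therefore has excess at least $1$ and some label $\ell\in S$.

That label occurs in one of $m$ positions, and $r_S$ is invariant under reordering the arcs. By Lemmas 7 and 8, the exponent in (3) is at most $|S|\lambda^2\Delta$.

**(c)** Apply Lemma 6 with $X=0$ and $\xi=1$. The argument for (3) applies with $z([m])$ in place of $r_S(H)$. Diagonal entries now appear, and we count each occurrence as a separate component. The contributions to the exponent are:

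- $s^2nL=\lambda^2L$ from diagonal entries;
- at most $L\sum_{m\ge2}\lambda^{2m}/m$ from directed cycles;
- at most $L\lambda^2\Delta$ from the rest, by Lemma 8 and $w\ge1$.

Their sum is $-L\log(1-\lambda^2)+\lambda^2L\Delta$. ∎

### 2.6 Proof of Corollary 2

Apply the definition of $\mathrm{Corr}_D$ to each off-diagonal entry, and then use Cauchy–Schwarz. This gives
$$|\mathbb E\langle\mathcal X,xx^*\rangle|^2\le\big(n+n(n-1)\mathrm{Corr}_D^2\big)\,\mathbb E\|\mathcal X\|_F^2,$$
which proves the first claim. If $\lambda$ is fixed and $D\to\infty$, then (1) forces $\Delta\to0$. Theorem 1(a) then gives the upper bound in the second claim.

For the lower bound we use self-avoiding paths, as in [HS]. Fix $K$ and put $a_K=\sum_{d=1}^K\lambda^{2d}$. Let
$$f=\sum_ps^{|p|}\prod_{(i,j)\in p}Y_{ij1},$$
summed over self-avoiding paths $p$ from $1$ to $2$ of length at most $K$. Then $\mathbb E[f\bar x_1x_2]=\sum_ps^{2|p|}=(a_K+o(1))/n$.

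A pair $p,p'$ with $c$ common directed arcs contributes $s^{2(|p|+|p'|-c)}(1+s^2)^c$ to $\mathbb E|f|^2$. The pairs with $p=p'$ contribute $(a_K+o(1))/n$ in total.

For given lengths, $O_K(n^{|p|+|p'|-2-u})$ pairs share $u$ interior vertices. If $p\ne p'$, the common arcs form a forest on $u+2$ vertices that does not connect $1$ to $2$, so $c\le u$. These pairs contribute $O_K(n^{-2})$.

Hence $n\,\mathrm{Corr}_D^2\ge a_K-o(1)$. Let $K\to\infty$. ∎

## 3. Proof of Theorem 3

Take $D=\lfloor cn/L\rfloor$ with $c=c(\lambda')$ small. Since $L=o(n)$, Theorem 1(b) at strength $\lambda'$ gives
$$\mathrm{Adv}_D(\mathbb P\|\mathbb Q_{\{1\}})^2\le e^{O(L/n)}=1+o(1).$$

Suppose an algorithm $\mathcal X$ has overlap at least $\omega_n/\sqrt n$ with probability at least $c'>0$ under $\mathbb P_\lambda$, where $\omega_n\to\infty$. Weak recovery implies this with $\omega_n=\Omega(\sqrt n)$, because the overlap is at most $1$. We may assume the algorithm always stops within its time bound and returns a nonzero Hermitian matrix. We turn it into a test by cross-validation, following [DHSS, L1].

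Put $a=\lambda/\lambda'$, $b=\sqrt{1-a^2}$ and $\nu=b\lambda'$. Draw fresh GUE matrices $\widetilde W_\ell$ and set
$$A_\ell=aY_\ell+b\widetilde W_\ell,\qquad B=bY_1-a\widetilde W_1,\qquad T=\frac{\langle\mathcal X(A),B\rangle}{\|\mathcal X(A)\|_F}.$$
The test accepts if $T\ge\nu\omega_n/2$.

*Under $\mathbb P_{\lambda'}$.* Here $A\sim\mathbb P_\lambda$ and $B=\nu xx^*/\sqrt n+W'$, where $W'$ is GUE and independent of $(x,A)$. So $T$ equals $\nu\sqrt n$ times the overlap, plus a standard Gaussian. The test accepts with probability at least $c'-o(1)$.

*Under $\mathbb Q_{\{1\}}$.* Let $\mathbb Q^0$ be the law obtained by replacing $Y_1$ with pure noise. Under $\mathbb Q^0$, the matrix $B$ is GUE and independent of $A$. So $T$ is standard Gaussian, and the test accepts with probability at most $e^{-\nu^2\omega_n^2/8}$.

Expanding the product shows that $\mathbb E|\sum_ix_i|^{2d}\le d!\,n^d$. Therefore
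$$\mathbb E_{\mathbb Q^0}\Big(\frac{d\mathbb Q_{\{1\}}}{d\mathbb Q^0}\Big)^2=\mathbb E\exp\Big(\frac{\lambda'^2}n\Big|\sum_ix_i\Big|^2\Big)\le\frac1{1-\lambda'^2}.$$
By Cauchy–Schwarz, the test accepts with probability $o(1)$ under $\mathbb Q_{\{1\}}$.

The test costs one call to $\mathcal X$ and $\mathrm{poly}(n)$ further time. With $C=C_0+1$, this is at most $N^{D/(\log N)^{C_0}}$ for large $n$. This contradicts (LD). ∎

**Remark (the pure-noise null).** Li [L2, §1.2] assumes a version of the low-degree conjecture for a "hidden sample" problem with i.i.d. Gaussian null, and deduces the following. Suppose $\mathrm{Adv}_D(\mathbb P\|\mathbb Q)^2\le\Delta_0$ and $\log\Delta_0+(t+1)\log N\le D/C$. Then no test running in time $O(N^t)$ has power $\Omega(1)$ and false-positive probability $o(1/\Delta_0)$.

Theorem 1(c) gives $\Delta_0=e^{O(L)}$ at $D\asymp n/L$. Given weak recovery, the test above has false-positive probability $e^{-\Omega(n)}$ under $\mathbb Q$. So Li's assumption already gives the lower bound $\exp(\Omega(n/L))$ for all $L=o(\sqrt n)$.

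## 4. Proof of Theorem 4

Put $\eta=\varepsilon/12$. The hypotheses force $L$ to be large when $C$ is large. Let $M=L+1$ and $q=8M$. Let $\Gamma$ be the grid of $q$ equally spaced angles, with mesh $\tau=2\pi/q$. Write $g_i^*$ for a grid point nearest to $\theta_i$. For an angle $u$, write $|u|$ for its distance to $2\pi\mathbb Z$.

### 4.1 Fejér scores

For $2\le K\le M$, let $J$ be uniform on $\{0,\dots,K-1\}$ and put
$$F_K(u)=|\mathbb Ee^{\mathrm iJu}|^2=\frac1K\sum_{|\ell|<K}\Big(1-\frac{|\ell|}K\Big)e^{\mathrm i\ell u}\in[0,1].$$
We have
$$1-\frac{K^2|u|^2}{12}\le F_K(u)\le\frac{\pi^2}{K^2|u|^2},\qquad1-\cos u\le3\big(1-F_K(u)\big).\tag{4}$$
The first inequality uses $\cos y\ge1-y^2/2$ and $\operatorname{Var}J\le K^2/12$. The second comes from summing the geometric series. For the third, condition on $\lfloor J/2\rfloor$ to get $1-F_K(u)=\operatorname{Var}(e^{\mathrm iJu})\ge\frac23\sin^2(u/2)$.

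Write $F=F_M$. The Fourier expansion and (4), with $M\tau=\pi/4$, give
$$F(u)\ge0.9\ \text{ if }|u|\le\tau,\qquad\sum_{h\in\Gamma}F(u-h)=8,\qquad\sum_{\substack{h\in\Gamma\\|u-h|\ge400\tau}}F(u-h)\le2\sum_{a\ge400}\frac{16}{a^2}<0.1.\tag{5}$$

For $i\neq j$, define the observable score
$$G^K_{ij}(u)=\frac1K+\frac2{sK}\operatorname{Re}\sum_{\ell=1}^{K-1}\Big(1-\frac\ell K\Big)Y_{ij\ell}\,e^{-\mathrm i\ell u}.$$
It equals $F_K(u-\theta_i+\theta_j)$ plus centered Gaussian noise of variance at most $2/(s^2K)$. The noises for distinct unordered pairs are independent.

For a fixed set $\Lambda\subseteq\Gamma$, Parseval's identity on $\Gamma$ shows that the noise in $\sum_{h\in\Lambda}G^M_{ij}(u-h)$ has variance at most
$$\frac2{s^2M^2}\sum_{\ell=1}^L\Big|\sum_{h\in\Lambda}e^{\mathrm i\ell h}\Big|^2\le\frac{q|\Lambda|}{s^2M^2}=\sigma^2|\Lambda|,\qquad\text{where }\sigma^2=\frac{8n}{\lambda^2M}.\tag{6}$$

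For $2\le m\le n$ and $g\in\Gamma^m$, let $\Psi(g)$ be the average of $G^K_{ij}(g_i-g_j)$ over $i<j\le m$. Let $\bar\Psi(g)$ be its noiseless part.

**Lemma 9 (selection).** Suppose $s^2Km\ge32\eta^{-2}\log q$. With probability at least $1-2q^{-m}$, the following holds for every set $\mathcal C\subseteq\Gamma^m$ that contains a point with $\bar\Psi\ge1-\eta$. Every maximizer $\hat g$ of $\Psi$ on $\mathcal C$ satisfies
$$\binom m2^{-1}\sum_{i<j\le m}\cos(\hat g_i-\hat g_j-\theta_i+\theta_j)\ge1-9\eta.$$

*Proof.* The noise in $\Psi(g)$ has variance at most $8/(s^2Km^2)$. By a union bound, $\max_g|\Psi(g)-\bar\Psi(g)|\le\eta$ except with probability
$$2q^m\exp(-\eta^2s^2Km^2/16)\le2q^{-m}.$$
On this event $\bar\Psi(\hat g)\ge1-3\eta$. Apply the last inequality in (4). ∎

### 4.2 The algorithm: part (a)

We guess the phases of a small seed set, and then pass shrinking lists of candidate phases through fresh groups of vertices. Guessing a seed is the device of Alon, Krivelevich and Sudakov [AKS] for planted clique. The amplification is in the spirit of [DM].

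**Parameters.** Let $A=A(\eta)\ge10$ be a large constant, and take $C$ large in terms of $A$ and $\eta$. Put
$$b_t=2^t\log(A/\lambda^2),\qquad r_t=(400t+1)\tau.$$
Let $T$ be the least $t\ge1$ with $b_t\ge2\log q$. Since $A/\lambda^2<q$, we have $2\le T=O(\log L)$. Define list sizes $k_t$ and group sizes $n_t$ by
$$k_0=1,\qquad n_0=\lceil72\sigma^2b_1\rceil,$$
$$k_t=20(qe^{-b_t}+1200t),\qquad n_t=\lceil72\sigma^2b_{t+1}k_t+\sqrt n\,\rceil\qquad(1\le t<T).$$

We have $\sigma^2q=64n/\lambda^2$ and $\sum_{t\ge1}b_te^{-b_t}\le\sum_{t\ge1}e^{-b_t/2}\le2\lambda^2/A$. Also $\sum_{1\le t<T}tb_t=O(\log^2L)$. Hence, for large $n$,
$$\sum_{t<T}n_t=O\Big(\frac nA+\frac{n\log^2L}{\lambda^2L}+\sqrt n\log L\Big)\le\frac{\eta n}8.$$
Partition $[n]$ into $V_0,\dots,V_T$, with $|V_t|=n_t$ for $t<T$.

**Procedure.** For each $(h_j)_{j\in V_0}\in\Gamma^{V_0}$, do the following.

1. Set $\Lambda_j=\{h_j\}$ for $j\in V_0$.
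2. For $t=0,\dots,T-1$ and each $i\in V_{t+1}$, compute
$$U_i(g)=\frac1{n_t}\sum_{j\in V_t}\sum_{h\in\Lambda_j}G^M_{ij}(g-h),\qquad\Lambda_i=\{g\in\Gamma:U_i(g)\ge1/2\}.$$
If $t+1<T$ and $|\Lambda_i|>k_{t+1}$, replace $\Lambda_i$ by the empty set.
3. Form a candidate in $\Gamma^n$ by taking one element of each list, or $0$ if the list is empty.

Among the $q^{n_0}$ candidates, choose $\hat g$ maximizing $\Psi$, with $m=n$ and $K=\lfloor\sqrt\eta/r_T\rfloor$. Output $\hat x\hat x^*$, where $\hat x_i=e^{\mathrm i\hat g_i}$.

The cost is $q^{n_0}\mathrm{poly}(n)$, and $n_0\le1+O_\eta\big(n\log(2/\lambda)/(\lambda^2L)\big)$. This is the claimed running time.

**Analysis.** Condition on $\theta$, and consider the run with $h_j=g_j^*$ for all $j\in V_0$. For $t<T$ put
$$\Phi_t(u)=\frac1{n_t}\sum_{j\in V_t}\sum_{h\in\Lambda_j}F(u-h+\theta_j).$$

The noise between $V_{t+1}$ and $V_t$ is not used to build the lists in $V_0,\dots,V_t$. Given those lists, the functions $U_i$ for $i\in V_{t+1}$ are therefore independent. By (6), $U_i(g)$ is Gaussian with mean $\Phi_t(g-\theta_i)$ and variance at most
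$$\sigma^2k_t/n_t\le1/(72b_{t+1}).$$

Let $\mathcal E_t$ be the event that, for every $i\in V_{t+1}$,
$$\Phi_t(g_i^*-\theta_i)\ge\tfrac23,\qquad\Phi_t(g-\theta_i)\le\tfrac13\ \text{ for all }g\in\Gamma\text{ with }|g-\theta_i|>r_{t+1}.$$
By (5), $\mathcal E_0$ always holds.

Fix $1\le t\le T$. Condition on the lists in $V_0,\dots,V_{t-1}$, and suppose $\mathcal E_{t-1}$ holds. The Gaussian tail bound with margin $1/6$ shows that for $i\in V_t$, before any list is emptied,
$$\Pr(g_i^*\notin\Lambda_i)\le e^{-b_t},\qquad\Pr(g\in\Lambda_i)\le e^{-b_t}\ \text{ if }|g-\theta_i|>r_t.\tag{7}$$
Note that $e^{-b_t}\le0.01$.

Suppose $t<T$. At most $1200t$ grid points lie within $r_t$ of $\theta_i$, so the expected list size is at most $k_t/20$. By Markov's inequality, the list is emptied with probability at most $1/20$. So the final list contains $g_i^*$ with probability at least $0.9$.

Two bounds on the conditional mean of $\Phi_t$ now follow from (5).

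- If $|u|\le\tau/2$, the terms $h=g_j^*$ give $\mathbb E\Phi_t(u)\ge0.9\cdot0.9=0.81$.
- If $|u|>r_{t+1}$, the terms with $|h-\theta_j|\le r_t$ contribute at most $0.1$. By (7), the other terms contribute at most $8e^{-b_t}$ in expectation. So $\mathbb E\Phi_t(u)\le0.2$.

For each $u$, $\Phi_t(u)$ is an average of $n_t\ge\sqrt n$ conditionally independent variables in $[0,8]$. Apply Hoeffding's inequality with deviation $0.1$ at the at most $nq$ relevant values of $u$. The event $\mathcal E_t$ fails with conditional probability at most $nq\,e^{-\sqrt n/3200}$. Since $q\le n^{O(1)}$, the event $\mathcal E_{T-1}$ holds with probability $1-o(1)$.

Now use (7) with $t=T$. Each $i\in V_T$ independently receives a phase within $r_T$ of $\theta_i$ with probability at least $1-qe^{-b_T}\ge1-1/q$. So with probability $1-o(1)$, this candidate is within $r_T$ of the truth at all but $\eta n/4$ vertices of $[n]$.

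By (4), a pair of accurate vertices has noiseless score at least $1-K^2(2r_T)^2/12\ge1-\eta/3$. At most a fraction $\eta/2$ of the pairs contain an inaccurate vertex. So this candidate has $\bar\Psi\ge1-\eta$.

Finally, $r_T=O(\log L/L)$. Hence $2\le K\le M$ and
$$s^2Kn=\lambda^2K=\Omega_\eta(\lambda^2L/\log L)\ge32\eta^{-2}\log q.$$
Lemma 9 holds for all candidate sets simultaneously, so it applies to ours. It gives $|\langle\hat x,x\rangle|^2\ge(1-9\eta)n^2$ with probability $1-o(1)$. The overlap is then at least $1-\varepsilon$. ∎

### 4.3 The polynomial: part (b)

We solve the problem by exhaustive search on a few vertices, smooth the resulting estimator, and truncate its Hermite expansion. Put
$$K=\lfloor\sqrt\eta\,M\rfloor,\qquad m=\Big\lceil256\,\eta^{-5/2}\,\frac{n\log q}{\lambda^2L}\Big\rceil.$$
The hypotheses give $2\le m\le n$ and $m=O_\eta(n\log L/(\lambda^2L))$. We use only the leading $m\times m$ blocks of the observations.

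At signal strength $\lambda/2$, Lemma 9 applies with $\mathcal C=\Gamma^m$, because $\bar\Psi(g^*)\ge1-\eta$ by (4). Take the resulting estimate of $x_1\bar x_2$ and average it over all relabellings of $[m]$. This gives a function $\varphi_0$ with $|\varphi_0|\le1$ and
$$\operatorname{Re}\mathbb E_{\mathbb P_{\lambda/2}}[\varphi_0\,\bar x_1x_2]\ge1-9\eta-4q^{-m}\ge1-10\eta.$$

Define $\varphi(y)=\mathbb E\,\varphi_0\big(\tfrac12y+\tfrac{\sqrt3}2\widetilde W\big)$, where $\widetilde W$ is fresh noise. If $Y\sim\mathbb P_\lambda$, then $\tfrac12Y+\tfrac{\sqrt3}2\widetilde W\sim\mathbb P_{\lambda/2}$ with the same $x$. So $|\varphi|\le1$ and $\operatorname{Re}\mathbb E_{\mathbb P_\lambda}[\varphi\,\bar x_1x_2]\ge1-10\eta$.

This smoothing is the Ornstein–Uhlenbeck operator with parameter $1/2$. The degree-$d$ Hermite component of $\varphi$ therefore has $L^2(\mathbb Q)$ norm at most $2^{-d}$. Gaussian hypercontractivity [O, Chapters 9 and 11] states that $\|p\|_4\le3^{d/2}\|p\|_2$ for polynomials $p$ of degree $d$. So the degree-$D$ truncation $f$ of $\varphi$ satisfies
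$$\|\varphi-f\|_{L^4(\mathbb Q)}\le\sum_{d>D}(\sqrt3/2)^d\le8(\sqrt3/2)^D.$$

Given $x$, the likelihood ratio of the $m\times m$ blocks with respect to $\mathbb Q$ has second moment $e^{s^2Lm^2}$. By Cauchy–Schwarz,
$$\mathbb E_{\mathbb P_\lambda}|\varphi-f|^2\le64\,e^{s^2Lm^2/2}(3/4)^D.$$
Since $s^2Lm^2=O_\eta(n\log^2L/(\lambda^2L))$, this is at most $\eta^2$ for the stated $D$. Hence
$$\mathrm{Corr}_D\ge\frac{1-11\eta}{1+\eta}\ge1-\varepsilon.\qquad∎$$

## 5. Proof of Theorem 5

Under (1), Theorem 1(b) gives $\mathrm{Adv}_D(\mathbb P\|\mathbb Q_{[L]})^2\le\exp(O(L^2/n))$. This proves both lower bounds.

For the test, put $K=\lfloor\min(L,n)/5\rfloor$ and use the bispectrum statistic
$$U=\sum_{i<j}U_{ij},\qquad U_{ij}=\sum_{a=K+1}^{2K}\ \sum_{b=2K+1}^{3K}Y_{ija}\,Y_{ijb}\,\overline{Y_{ij,a+b}}.$$
The ranges of $a$, $b$ and $a+b$ are disjoint.

Condition on the signals, under either law. The $U_{ij}$ are then independent. Expand $U_{ij}$ in the noise variables. Its distinct nonconstant monomials are orthonormal, and there are:

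- $K^2$ cubic monomials, with coefficient $1$;
- $3K^2$ quadratic monomials, with coefficients of modulus $s$;
- at most $4K$ linear monomials, with coefficients of modulus at most $Ks^2$.

Since $s^2\le1/n$ and $K\le n$, the conditional variance of $U_{ij}$ is at most $8K^2$. So the conditional variance of $U$ is at most $4n^2K^2$.

Under $\mathbb P$, the conditional mean of $U$ is the constant $\mu=\binom n2K^2s^3$. Under $\mathbb Q_{[L]}$, it is $s^3$ times a sum of $\binom n2K^2$ distinct characters of the independent phases, so its second moment is at most $n^2K^2$. Therefore
$$\mathbb E_{\mathbb P}|U-\mu|^2\le4n^2K^2,\qquad\mathbb E_{\mathbb Q_{[L]}}|U|^2\le5n^2K^2.$$
If $L=\omega(\sqrt n)$, then $\mu/(nK)\asymp\lambda^3K/\sqrt n\to\infty$. By Chebyshev's inequality, the test $\operatorname{Re}U\ge\mu/2$ has error $o(1)$ under both laws. ∎
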